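# Global minimizers for the Willmore free boundary problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alessandroni and Kuwert constructed small Willmore-type disks meeting the boundary of a domain orthogonally. We treat the corresponding global minimization problems. For every smooth bounded domain in $\mathbb R^3$, the bending energy $\int|h|^2$ has a minimizer among orthogonal surfaces. It is a Willmore immersion, unbranched and smooth up to the boundary. We also minimize $\int H^2$ among branched disks under an arbitrary area bound, and obtain smooth embedded minimizers in explicit ranges.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded domain with smooth boundary $S$, inner unit normal $N$ and second fundamental form $h^S$ (positive for a ball). Let $\rho$ be the reach of $S$: the largest radius for which all inner tangent balls lie in $\Omega$ and all outer tangent balls miss $\Omega$.

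Let $\mathcal O$ be the class of smooth immersions $f:\Sigma\to\mathbb R^3$ of compact connected oriented surfaces with nonempty boundary such that
$$f(\partial\Sigma)\subset S,\qquad \partial_\eta f=N\circ f\ \text{ on }\partial\Sigma. \tag{1.1}$$
Here $\eta$ is the inner conormal. Let $\mathcal M\subset\mathcal O$ consist of the disks. This is the class studied in [AK]; as there, the surface is not required to stay in $\Omega$.

Write $\nu$ for the normal, $\tau$ for the unit tangent of the boundary, $\mathcal A$ for area, $\mathcal L$ for boundary length, and
$$\mathcal W=\tfrac14\int H^2\,d\mu,\qquad \mathcal E=\int|h|^2\,d\mu .$$
By (1.1), the boundary has geodesic curvature $h^S(\tau,\tau)$. Hence
$$\int K\,d\mu+\int_{\partial\Sigma}h^S(\tau,\tau)\,ds=2\pi\chi(\Sigma),\qquad \mathcal E=4\mathcal W-2\int K\,d\mu. \tag{1.2}$$
Area-constrained critical points of $\mathcal W$ solve
$$\Delta H+|h^\circ|^2H=\alpha H,\qquad \partial_\eta H+h^S(\nu,\nu)H=0\ \text{ on }\partial\Sigma. \tag{1.3}$$
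Critical points of $\mathcal E$ solve (see §4.3)
$$\Delta H+|h^\circ|^2H=0,\qquad \partial_\eta H+h^S(\nu,\nu)h(\eta,\eta)=\partial_\tau\big(h^S(\nu,\tau)\big)\ \text{ on }\partial\Sigma. \tag{1.4}$$

### Previous results

- Alessandroni and Kuwert [AK] found two solutions of (1.3) for each sufficiently small area, by perturbing half-spheres. They did not show that these minimize. They named compactness and regularity in $\mathcal M$ as their motivation.
- Kuwert and Lamm [KL] proved boundary regularity of weak critical points when $S$ is a plane.
- Kuwert and Müller [KM] proved area bounds and obtained, for every $\Omega$, a minimizer of $\mathcal E$ among orthogonal curvature *varifolds* in $\overline\Omega$. Their theorem gives neither smoothness nor a topological type.
- For strictly convex $\Omega$, the minimal disk of Grüter and Jost [GJ] shows that the unconstrained minimum of $\mathcal W$ is zero.
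- Closed and clamped analogues are treated in [Si, KLi, LM, MR, Sch].

The literature is cited from memory. To my knowledge, neither existence of smooth minimizers nor boundary regularity has been proved for a general curved support surface.

### New results

**Theorem 1.** *For every $\Omega$, the energy $\mathcal E$ attains its infimum on $\mathcal O$. The minimizer is an immersion, smooth up to the boundary, which solves (1.4) and has $\mathcal E<4\pi$.*

*The same holds in the class of disks $\mathcal M$, provided no plane meets $S$ orthogonally along two disjoint closed curves. In particular, it holds in $\mathcal M$ for every convex $\Omega$.*

Let $\mathcal B$ be the class of *branched disks*. These are the continuous maps $f:\overline D\to\mathbb R^3$ which, off a finite set, are smooth immersions satisfying (1.1), and for which $\mathcal A+\mathcal E<\infty$ and $|df|^2\le C_f|\partial_1f\wedge\partial_2f|$.

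**Theorem 2.** *For every $\Omega$ and every $a>0$, $\mathcal W$ attains its infimum on $\{f\in\mathcal B:\mathcal A(f)\le a\}$. Away from finitely many branch points, the minimizer is smooth up to the boundary and solves (1.3) with $\alpha\ge0$. Either its area is $a$, or $\alpha=0$. If $a\le\pi\rho^2/4$, it is a smooth embedded disk with interior in $\Omega$.*

**Theorem 3.** *For $a>0$ put*
$$\beta=\inf\{\mathcal W(f):f\in\mathcal M,\ \mathcal A(f)=a\},\qquad \ell=2a/\rho^2+2\sqrt{a\beta}/\rho .$$
*If $\beta+\ell<4\pi$, then $\beta$ is attained by a solution of (1.3) with interior in $\Omega$. It is embedded if $\Omega$ is convex or $\beta+3\ell<8\pi$. In particular, embedded minimizers exist for all small $a$ in every domain, and for all $a\in(0,\pi]$ in the unit ball.*

The proofs double the surface across $S$ by an almost isometric map into $\mathbb R^4$. This leads to compactness below the threshold $\int K^-=2\pi$, the value for a half-catenoid, and to boundary regularity.

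I do not exclude branch points in Theorem 2 for large $a$. Regularity is proved for minimizers and almost minimizers, not for all weak critical points.

## 2. The double and basic estimates

### 2.1 Doubling

Let $d$ be the signed distance to $S$, positive in $\Omega$, and let $P$ be the nearest point projection. For small $\varepsilon>0$ choose a smooth curve $\gamma:\mathbb R\to\mathbb R^2$ with nondecreasing components such that
$$\gamma(t)=(0,t)\text{ near }0,\qquad \gamma_1(t)=t,\ \gamma_2'(t)=0\text{ for }|t|\ge\varepsilon,\qquad 1\le|\gamma'|\le1+\varepsilon .$$
To construct it, turn at unit speed within $|t|\ll\varepsilon^2$, then make up the lag in $\gamma_1$. Define
$$\Phi=\big(P+\gamma_1(d)\,N\circ P,\ \gamma_2(d)\big)\quad\text{on }\{|d|\le\varepsilon\},$$
and $\Phi(x)=(x,\gamma_2(d(x)))$ elsewhere.

Then $\Phi:\mathbb R^3\to\mathbb R^4$ is a smooth bi-Lipschitz embedding, equal to $(P,d)$ near $S$. It satisfies $|D\Phi^TD\Phi-I|\le C_0\varepsilon$. Constants $C_0$ depend only on $\Omega$; other constants may also depend on $\varepsilon$.

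The second fundamental form of $F=\Phi\circ f$ is
$$\mathbf A=h\,(D\Phi\,\nu)^\perp+\big(D^2\Phi(df,df)\big)^\perp .$$
Let $\mathbf H$ be its trace. For small $\varepsilon$, this formula, the Gauss equation and Young's inequality give
$$|\mathbf A|\le2|h|+C,\qquad |h|\le2|\mathbf A|+C, \tag{2.1}$$
$$|\mathbf H|^2\le\tfrac12|\mathbf A|^2+C(H^2+1), \tag{2.2}$$
$$K_F^-\,d\mu_F\le\big(K^-+C_0\varepsilon|h|^2+C\big)\,d\mu . \tag{2.3}$$

Give $\Sigma$ the conformal structure induced by $F$, and let $X$ be its Schottky double. For $f\in\mathcal B$ we use the measurable Riemann mapping theorem, and $X=\widehat{\mathbb C}$. Let $J$ denote reflection of the last coordinate, and extend $F$ to the second half of $X$ using $J$. In a conformal boundary coordinate $z=z_1+iz_2$, with induced metric $e^{2u}|dz|^2$, condition (1.1) gives
$$F(\bar z)=JF(z),\qquad \partial_2F=e^ue_4\ \text{ on }\{z_2=0\}. \tag{2.4}$$
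Thus, away from the exceptional points of $f$, the map $F:X\to\mathbb R^4$ is a $C^{1,1}$ immersion which is smooth on each closed half.

### 2.2 Conformal immersions

A *conformal immersion* is a $W^{2,2}_{\rm loc}$ map with induced metric $e^{2u}|dz|^2$, where $u\in L^\infty_{\rm loc}$. We use the following results of Müller–Šverák [MS] and Hélein [H], in the form given in [KLi].

The function $u$ is continuous, $\Delta F=e^{2u}\mathbf H$, and $-\Delta u=K_Fe^{2u}$. Moreover:

**(A)** Let $F_k:D\to\mathbb R^4$ be conformal immersions with bounded images, bounded areas and $\int|\mathbf A_k|^2\le1$. Along a subsequence, either $u_k\to-\infty$ locally uniformly, or $u_k$ is locally uniformly bounded and $F_k$ converges weakly in $W^{2,2}_{\rm loc}$ to a conformal immersion.

**(B)** A conformal immersion of $D\setminus\{0\}$ with finite area and $\int|\mathbf A|^2<\infty$ extends as a $W^{2,2}_{\rm loc}$ map of $D$. There are an integer $m\ge1$ and a continuous function $\omega$ with
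$$u=(m-1)\log|z|+\omega,\qquad -\Delta u=K_Fe^{2u}-2\pi(m-1)\delta_0 .$$

We call $m$ the *multiplicity*. A *branch point* is a point with $m\ge2$.

**Lemma 4.** *In (B), the maps $F_r(z)=r^{-m}(F(rz)-F(0))$ subconverge as $r\to0$, weakly in $W^{2,2}_{\rm loc}(\mathbb C)$, to an $m$-fold plane $\operatorname{Re}(vz^m)$. If (2.4) holds, then $m$ is odd.*

*Proof.* We have $|\nabla F_r|\le C|z|^{m-1}$. Also $\Delta F_r\to0$ in $L^2_{\rm loc}$, by scale invariance of $\int|\mathbf H|^2$. So a subsequence converges to a harmonic map bounded by $C|z|^m$, which is a homogeneous polynomial. It is conformal with factor $e^{\omega(0)}|z|^{m-1}$.

Under (2.4), convergence of traces shows that $|z_1|^{m-1}$ is a polynomial on the real axis. Hence $m$ is odd. ∎

### 2.3 First variation estimates

For $B\subset\mathbb R^3$ write $\mu(B)=\mu(f^{-1}B)$. Let $\theta(y)$ be the sum of the multiplicities of the preimages of $y$, with boundary points weighted by $\frac12$. For $x\in S$ put
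$$\kappa_y(x)=\frac{2\langle y-x,N(x)\rangle}{|y-x|^2}.$$
The tangent balls show that $\kappa_y\le1/\rho$ for $y\notin\Omega$, and $|\kappa_y|\le1/\rho$ for $y\in S$.

**Lemma 5.** *For $f\in\mathcal O\cup\mathcal B$, $y\in\mathbb R^3$ and $r>0$,*
$$\mathcal L\le2\mathcal A/\rho+2\sqrt{\mathcal A\mathcal W}, \tag{2.5}$$
$$\mu(B_r(y))\le\tfrac32r^2\mathcal W+\mathcal L\max_{\partial\Sigma}|f-y|, \tag{2.6}$$
$$4\pi\theta(y)\le\mathcal W+\int_{\partial\Sigma}\kappa_y\circ f\,ds. \tag{2.7}$$

*Proof.* We use the first variation formula
$$\int\big(\operatorname{div}_\Sigma Y+H\langle Y,\nu\rangle\big)\,d\mu=-\int_{\partial\Sigma}\langle Y,N\rangle\,ds. \tag{2.8}$$
It extends to $\mathcal B$ by cutting off at the exceptional points, where $f$ is Lipschitz by (B).

The field $Y_0=-(1-|d|/\rho)_+\nabla d$ satisfies $|Y_0|\le1$. Its derivative has operator norm at most $1/\rho$, because $\|D^2d\|\le(\rho-|d|)^{-1}$. This gives (2.5).

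Following [Si], take $Y=(x-y)/\max(|x-y|,r)^2$. Outside $B_r(y)$ the integrand in (2.8) is $2\langle Y,\nu\rangle^2+H\langle Y,\nu\rangle\ge-H^2/8$. Therefore
$$\frac{2\mu(B_r(y))}{r^2}\le\frac{\mathcal W}2+\frac1r\int_{f^{-1}B_r(y)}|H|\,d\mu-\int_{\partial\Sigma}\langle Y,N\rangle\,ds .$$
Young's inequality gives (2.6). Letting $r\to0$ and using Lemma 4 gives (2.7). ∎

The proof of (2.6) also applies to the closed surface $F$, with no boundary term. From (2.7) we obtain
$$\mathcal W+\mathcal L/\rho\ge2\pi,\qquad (4\pi-\mathcal W)\operatorname{dist}\big(f(p),f(\partial\Sigma)\big)\le2\mathcal L\quad(p\in\Sigma). \tag{2.9}$$

### 2.4 Small half-spheres

We recall the expansion of [AK]. Choose a chart $\psi$ of $S$ that is isometric at $x$, and use Fermi coordinates $(\psi\circ P,d)$. The coordinate half-sphere of radius $\lambda$ belongs to $\mathcal M$. It satisfies
$$\int|h^\circ|^2=O(\lambda^2),\qquad \int_{\partial\Sigma}h^S(\tau,\tau)=\pi H^S(x)\lambda+O(\lambda^2).$$
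By (1.2),
$$\mathcal W=2\pi-\pi H^S(x)\lambda+O(\lambda^2),\qquad \mathcal E=4\pi-2\pi H^S(x)\lambda+O(\lambda^2).$$
Since $\Omega$ is bounded, $H^S>0$ somewhere. Thus:
$$\text{every small area is attained in }\mathcal M\text{ with }\mathcal W<2\pi\text{ and }\mathcal E<4\pi. \tag{2.10}$$

## 3. Compactness

**Proposition 6.** *Let $\delta>0$. Suppose that $\mathcal A(f_k)\le C$, $\mathcal W(f_k)\le4\pi-\delta$, $\mathcal L(f_k)\ge\delta$, and that either*

*(a) $f_k\in\mathcal B$, or*

*(b) $f_k\in\mathcal O$ and $\int K_k^-\,d\mu_k\le2\pi-\delta$.*

*Fix $\varepsilon$ sufficiently small. After passing to a subsequence and reparametrizing, the doubles $X_k$, with their involutions, converge smoothly to the double $X$ of a surface $\Sigma$. Off a finite set $Z$, the $u_k$ are locally uniformly bounded and $F_k\rightharpoonup F$ in $W^{2,2}_{\rm loc}$.*

*The limit extends across $Z$ as in (B), satisfies (2.4), and equals $\Phi\circ f$ on $\Sigma$ for some $f$. The functionals $\mathcal A,\mathcal W,\mathcal E$ are lower semicontinuous on open sets.*

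*In case (b), $F$ has no branch points and no area is lost at $Z$.*

Local statements refer to holomorphic coordinates on $X_k$ that converge smoothly to coordinates on $X$. At boundary points we choose them so that the involution is complex conjugation.

*Proof.* **Step 1: bounds.** Lengths and images are bounded by (2.5) and (2.9).

In case (b), (1.2) gives $\mathcal E\le20\pi$ and bounds the Euler characteristic. We may therefore fix the topological type. Choose $\varepsilon$ with $20\pi C_0\varepsilon\le\delta/2$. For every Borel set $U$ in one half of $X_k$, (2.3) gives
$$\int_UK_{F_k}^-\,d\mu_{F_k}\le2\pi-\delta/2+C\mu_{F_k}(U). \tag{3.1}$$

In case (a), the Gauss equation and (B) give
$$\int|\mathbf A_k|^2=\int|\mathbf H_k|^2-8\pi-4\pi\sum_p\big(m_k(p)-1\big).$$
With (2.2), this bounds both $\int|\mathbf A_k|^2$ and the number of branch points.

So in both cases
$$\int|\mathbf A_k|^2\le C,\qquad \mu_{F_k}(B_r(x))\le Cr^2. \tag{3.2}$$
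Testing (2.8) with $Y_0$ times a cutoff shows that the boundary length in any ball of radius $r\le1$ is at most $Cr$. Since $\mathcal L\ge\delta$, we get $\operatorname{diam}F_k(\partial\Sigma_k)\ge c>0$.

Pass to a subsequence such that $(F_k)_*(|\mathbf A_k|^2\mu_{F_k})$ converges to a measure $\mathsf e$ on $\mathbb R^4$, and the images of the branch points converge to a finite set. Call $x\in\mathbb R^4$ *good* if it is outside this finite set and
$$\lim_{r\to0}\limsup_k\int_{F_k^{-1}B_r(x)}K_{F_k}^-<4\pi .$$
All but countably many points are good. In case (b) every point is good, by (3.1) and (3.2).

**Step 2: local topology.** *If $x$ is good, $r$ is small and $k$ is large, there is $s\in(r,2r)$ such that every component of $F_k^{-1}(\overline B_s(x))$ is a disk.*

We average over spheres, as in Ilmanen's local Gauss–Bonnet estimate. Choose $\delta'>0$ so that, for small $r$ and large $k$, the integral of $K_{F_k}^-$ over $F_k^{-1}B_{2r}(x)$ is at most $4\pi-4\delta'$. Put $\varrho=|F_k-x|$. By (3.2),
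$$\limsup_k\int_{r<\varrho<2r}|\mathbf A_k|\le Cr\,\mathsf e\big(\overline B_{2r}(x)\setminus\{x\}\big)^{1/2}=o(r).$$
By the coarea formula and Sard's theorem, we can choose $s$ with
$$\int_{\varrho=s}\frac{|\mathbf A_k|}{|\nabla\varrho|}\le\delta'$$
such that $s$ is a regular value on both halves and on their common boundary. We may also require the level set to avoid the exceptional points. It then consists of closed, piecewise smooth $C^1$ curves.

If $t$ is their unit tangent, their geodesic curvature as the boundary of $\{\varrho\le s\}$ is
$$k_g=\frac{1+\langle F_k-x,\mathbf A_k(t,t)\rangle}{s|\nabla\varrho|}\ge-\frac{|\mathbf A_k|}{|\nabla\varrho|}.$$
So their curvature in $\mathbb R^4$ is at most $k_g+3|\mathbf A_k|/|\nabla\varrho|$. By Fenchel's theorem, each has total curvature at least $2\pi$.

Consider a component of genus $g$ with $n$ boundary curves. We have $n\ge1$ if $4r<c$. Gauss–Bonnet gives
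$$2\pi(2-2g-n)\ge-(4\pi-4\delta')+2\pi n-3\delta' .$$
Thus $g+n<2$, and the component is a disk.

**Step 3: the limit.** Once the $X_k$ converge, let $Z$ consist of the limits of branch points and the points where at least $\frac12$ of $\int|\mathbf A_k|^2$ concentrates. The alternative in (A) then holds on the connected set $X\setminus Z$. We must arrange convergence of the $X_k$ and exclude $u_k\to-\infty$.

*Suppose $X_k$ has positive genus.* Then we are in case (b). By Step 2, noncontractible loops have $F_k$-length bounded below. Since the area is bounded, the length–area inequality bounds the moduli of essential annuli.

By the collar lemma, the constant curvature metrics (of unit area for tori) have no short closed geodesics. Mumford's compactness theorem for symmetric surfaces [DHT, Ch. 4] then gives smooth subconvergence of the $X_k$. A fixed noncontractible loop avoiding $Z$ excludes $u_k\to-\infty$.

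*Suppose $X_k=\widehat{\mathbb C}$,* with $\Sigma_k$ the upper half-plane. The curves $F_k(\partial\Sigma_k)$ subconverge to a nondegenerate continuum. Choose a good point $x$ on it with $\mathsf e(\{x\})=0$, and a small $r$ with $\mathsf e(\overline B_{2r}(x))<\frac12$.

There is a boundary arc mapped into $\overline B_{r/2}(x)$ whose endpoints have images at least $r/4$ apart. Use an automorphism of the half-plane to make this arc $[0,1]$ and to have $F_k(\infty)\notin\overline B_{2r}(x)$.

Let $U_k\supset[0,1]$ be the disk from Step 2. Its complement is connected and contains $\infty$. Let $t_k$ be the distance from $[0,1]$ to this complement, attained at $\zeta_k\in[0,1]$. Every circle about $\zeta_k$ with radius in $(t_k,\frac12)$ meets both $[0,1]$ and $\partial U_k$. Its image therefore has length at least $r/2$. By Cauchy–Schwarz,
$$\mu_{F_k}(X_k)\ge\frac{r^2}{8\pi}\log\frac1{2t_k}.$$
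So $U_k$ contains a fixed neighborhood of $[0,1]$, and $Z\cap[0,1]=\emptyset$. Since $|F_k(1)-F_k(0)|\ge r/4$, we cannot have $u_k\to-\infty$.

In both situations, first derivatives and their traces converge strongly in $L^2_{\rm loc}$ off $Z$, so (2.4) passes to the limit. The second fundamental form is linear in second derivatives, with coefficients that converge boundedly almost everywhere along a subsequence. This gives lower semicontinuity, and (B) applies at $Z$.

**Step 4: case (b).** Let $p\in Z$ have multiplicity $m$, and put $x=F(p)$. For small $r$ choose a small coordinate disk $D_t$ about $p$ with $F(\overline D_t)\subset B_{r/2}(x)$ and $\overline D_t\cap Z=\{p\}$.

For large $k$, the curve $\partial D_t$ lies in one of the disks of Step 2, so one of its two sides does too. That side is $D_t$, because $F$ is nonconstant and $r$ is small. Hence $\mu_{F_k}(D_t)\le Cr^2$, and no area is lost.

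Test the equations for $u_k$ and $u$ with a cutoff $0\le\xi\le1$ supported in $D_t$ and equal to one near $p$. Since $u_k\to u$ in $L^1$ on the support of $\Delta\xi$,
$$2\pi(m-1)=\int\xi K_F\,d\mu_F-\lim_k\int\xi K_{F_k}\,d\mu_{F_k}.$$
Apply (3.1) and let $r,t\to0$. At an interior point of either half we get $m<2$. At a boundary point we get $m<3$, and $m$ is odd by Lemma 4. Thus $m=1$. ∎

## 4. Regularity

Let $p\in\Sigma$ have multiplicity one, and let $D$ be a small coordinate disk about $p$.

If $p$ is interior, put $G=f$. If $p\in\partial\Sigma$, then $F(D)\subset S\times\mathbb R$, and we put $G=(\psi\times\mathrm{id})\circ F$ for a chart $\psi$ of $S$. On the upper half-disk, $G$ is then $f$ in Fermi coordinates.

Call $\widetilde G\in W^{2,2}\cap W^{1,\infty}(D,\mathbb R^3)$ a *competitor* if:

- it equals $G$ off a compact subset of $D$, and takes values in the coordinate range;
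- $|\partial_1\widetilde G\wedge\partial_2\widetilde G|\ge c>0$;
- in the boundary case, $\widetilde G(\bar z)=J\widetilde G(z)$, and $\partial_2\widetilde G^3\ge c$ on the real axis.

A competitor defines a surface $\tilde f$ on $D\cap\Sigma$ satisfying (1.1). For $\mathcal F\in\{\mathcal W,\mathcal E\}$, we say that $f$ *almost minimizes* near $p$ if, for some $D$ and $\Lambda$,
$$\mathcal F(f)\le\mathcal F(\tilde f)+\Lambda|\mathcal A(\tilde f)-\mathcal A(f)| \tag{4.1}$$
for all competitors with sufficiently small area difference. The integrals here are over $D\cap\Sigma$.

Following Simon [Si], we compare with biharmonic maps. Let $Tv$ be the biharmonic map on a disk $D_s$ with the Cauchy data of $v$ on $\partial D_s$. This operator is bounded from $H^2(\partial D_s)\times H^1(\partial D_s)$ to $H^{5/2}(D_s)$. It is therefore compact into $W^{2,2}\cap C^1(\overline D_s)$. It commutes with reflections and fixes affine maps.

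Subtracting an affine map and scaling gives, for almost every $s$ and any $z_0\in\partial D_s$,
$$\|\nabla Tv-\nabla v(z_0)\|_\infty^2+\int_{D_s}|\nabla^2Tv|^2\le Cs\int_{\partial D_s}|\nabla^2v|^2 . \tag{4.2}$$

### 4.1 Limits almost minimize

**Lemma 7.** *Let $f_k$ be a minimizing sequence for one of the problems in Theorems 1–3, converging as in Proposition 6. For Theorem 3, assume case (b). Then the limit almost minimizes near every point $p$ of multiplicity one.*

*Proof.* Take $D$ with $\overline D\cap Z\subset\{p\}$, and let $\widetilde G$ be a competitor. Choose $D_s$ compactly containing the set where $\widetilde G\ne G$, with $\partial D_s$ avoiding the exceptional points of all $f_k$. By Fatou's lemma, we may also assume that $\int_{\partial D_s}|\nabla^2G_k|^2$ is bounded along a subsequence.

The Cauchy data of $G_k-G$ then tend weakly to zero. Hence $T(G_k-G)\to0$ in $W^{2,2}\cap C^1$. Inside $D_s$, replace $f_k$ by the surface given by
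$$\widetilde G_k=\widetilde G+T(G_k-G).$$
The glued map is a Lipschitz $W^{2,2}$ immersion satisfying the boundary conditions. Its energy and area on $D_s$ converge to those of $\tilde f$.

For fixed $k$, mollify the glued map with a radial kernel. Cut off the mollification radially just outside $D_s$, where $G_k$ is $C^1$ and smooth on each half. This preserves the symmetry.

As in Schoen and Uhlenbeck's approximation argument, the Poincaré inequality in two dimensions shows that the mollified gradient is uniformly close to the essential range of the original gradient. On the axis, the trace Poincaré inequality shows that it is close to an average of the trace. So nondegeneracy and the sign condition persist. The mollifications converge strongly in $W^{2,2}$ with bounded gradients, so their energies and areas converge.

We obtain surfaces in the original class, apart from the area constraint. For Theorem 1, minimality and lower semicontinuity now give (4.1) with $\Lambda=0$.

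For Theorems 2 and 3, (4.1) is trivial if $H\equiv0$. Otherwise choose a smooth field $\phi$, supported in an interior coordinate disk away from $Z\cup\{p\}$, with
$$\tfrac{d}{dt}\big|_{t=0}\mathcal A(f+t\phi)\ne0 .$$
Take $D$ disjoint from its support. The functions $t\mapsto\mathcal A(f_k+t\phi)-\mathcal A(f_k)$ converge in $C^1$ near zero to the corresponding function for $f$. Also $|\mathcal W(f_k+t\phi)-\mathcal W(f_k)|\le C|t|$. Thus small area errors can be corrected at proportional cost.

The replacement violates the constraint by at most $|\mathcal A(\tilde f)-\mathcal A(f)|+o(1)$. For Theorem 2 this follows from lower semicontinuity of area, and for Theorem 3 from its convergence. Correcting the error gives (4.1). ∎

### 4.2 Smoothness up to the boundary

**Theorem 8.** *Suppose the double $F$ of $f$ is a conformal immersion near $p$, satisfying (2.4) if $p\in\partial\Sigma$. If $f$ almost minimizes $\mathcal W$ or $\mathcal E$ near $p$, then $f$ is a smooth immersion near $p$, up to the boundary.*

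*Proof.* We treat the boundary case. The interior case is the same without reflection, with every direction tangential.

**Step 1: Morrey decay.** Consider a small disk $D_{2r}(z)$ near $p$ that is either centered on the axis or disjoint from it. Put
$$I(r)=\int_{D_r(z)}(|\nabla^2F|^2+1),\qquad Q=I(2r)-I(r).$$
Then $r^2\le Q$, and $Q$ is uniformly small when $r$ is small. Choose a generic $s\in(r,2r)$ with
$$s\int_{\partial D_s}(|\nabla^2F|^2+|\nabla^2G|^2)\le CQ .$$

Replace $G$ by $TG$ on $D_s$, and symmetrically on the mirror disk if $D_s$ misses the axis. By (4.2), this gives a competitor. To check the sign condition for a disk centered on the axis, take $z_0$ on the axis. The new piece has energy and area at most $CQ$. Since $H^2\le2|h|^2$, (4.1) gives, for either functional,
$$\int_{D_s\cap\Sigma}H^2\,d\mu\le CQ .$$

The expression $|\nabla^2F|^2-|\Delta F|^2$ is a null Lagrangian, and $F-TF\in W^{2,2}_0(D_s)$. By (4.2),
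$$\int_{D_s}|\nabla^2F|^2\le\int_{D_s}|\Delta F|^2+CQ .$$
Conformality and (2.2) give $|\Delta F|^2\le\frac12|\nabla^2F|^2+C(H^2+1)$. Together these estimates give $I(r)\le CQ$, that is,
$$I(r)\le\tfrac C{C+1}I(2r).$$

Iterate this on disks centered on the axis, and then on disks disjoint from it. We obtain $I(r)\le Cr^{2\vartheta}$ for all centers near $p$, with some $\vartheta\in(0,\frac12)$. By Morrey's lemma, $F$ and $G$ are $C^{1,\vartheta}$.

**Step 2: the weak equation.** After a linear change of $\psi$, the map $(G^1,G^3)$ is a local $C^1$ diffeomorphism commuting with reflection. So the surface is a graph $(x_1,w(x),x_2)$ over a half-disk in $\{x_2\ge0\}$. The even extension of $w$ lies in $C^1\cap W^{2,2}$, and $\int_{D_r(x)}|\nabla^2w|^2\le Cr^{2\vartheta}$.

Let $\varphi$ be smooth with small support and $\partial_2\varphi=0$ on the axis. The graphs of $w+t\varphi$ give competitors. By (4.1), $\delta\mathcal F$ vanishes on the kernel of $\delta\mathcal A$. Hence $w$ is critical for $\mathcal F+\lambda\mathcal A$ for some $\lambda$. The equation has the form
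$$\int_{x_2>0}\big(M^{ij}\partial_{ij}\varphi+B^i\partial_i\varphi+B^0\varphi\big)=0,\qquad M^{ij}=a^{ijkl}\partial_{kl}w+b^{ij}. \tag{4.3}$$
Here $a$ and $b$ are smooth functions of $(x,w,\nabla w)$. The $B$'s are quadratic polynomials in $\nabla^2w$ with coefficients of the same kind.

Up to a positive factor and symmetrization, $a^{ijkl}$ is $g^{ij}g^{kl}$ for $\mathcal W$ and $g^{ik}g^{jl}$ for $\mathcal E$, where $g$ is the induced metric. In both cases the symbol is a positive multiple of $|\xi|_g^4$.

Extend each coefficient evenly or oddly according to the parity of the number of its indices equal to 2. Then (4.3) holds on the full disk for all test functions. The extended $a^{ijkl}$ are continuous, because $g^{12}=0$ on the axis.

We can therefore use interior $L^q$ theory (see [DK]). For continuous elliptic coefficients and $2\le q<\infty$, a $W^{2,2}$ solution of
$$\partial_{ij}(a^{ijkl}\partial_{kl}v)=\sum_{|\sigma|\le2}\partial^\sigma U_\sigma,\qquad U_\sigma\in L^q,$$
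belongs to $W^{2,q}_{\rm loc}$, with the corresponding local estimate.

**Step 3: integrability.** Each $B$ is the divergence of the gradient of its Newtonian potential. This gradient is bounded by $CV$, where $V=|x|^{-1}*|B|$. By Hölder's inequality,
$$V(x)^q\le\Big(\int\frac{|B(y)|\,dy}{|x-y|^{\vartheta}}\Big)^{q-1}\int\frac{|B(y)|\,dy}{|x-y|^{q-\vartheta(q-1)}} .$$
The first factor is bounded by the Morrey estimate. The second is locally integrable in $x$ for $q$ slightly larger than 2. Hence $w\in W^{2,q}_{\rm loc}$ for some $q>2$.

If $2<q<4$, then $B\in L^{q/2}_{\rm loc}$. The Sobolev inequality improves $q$ to $q_1$, where
$$\tfrac12-\tfrac1{q_1}=2\big(\tfrac12-\tfrac1q\big).$$
After finitely many steps, $w\in W^{2,q}_{\rm loc}$ for all finite $q$.

**Step 4: higher derivatives.** All spaces are now local on the closed half-disk. Suppose that $w\in W^{n,q}$ for all finite $q$, where $n\ge2$. Then $a,b\in W^{n-1,q}$ and $B\in W^{n-2,q}$ for all finite $q$.

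Differentiate (4.3) $n-2$ times in $x_1$, and take one further difference quotient in $x_1$. In the $B$ terms, move this quotient onto the test function. The $L^q$ estimate gives $\partial_1^{n-1}w\in W^{2,q}$. Hence $\partial_1^{n-1}M^{ij}\in L^q$.

Put $R=\partial_2\partial_1^{n-2}M^{22}$ on the open half-disk. Both $R$ and $\partial_1R$ lie in $W^{-1,q}$. By (4.3), so does $\partial_2R$. Nečas' lemma states that on a Lipschitz domain, $R,\nabla R\in W^{-1,q}$ implies $R\in L^q$. Since $a^{2222}>0$, it follows that $\partial_1^{n-2}\partial_2^3w\in L^q$.

If $n=2$, this accounts for all third derivatives. If $n\ge3$, the equation gives $a^{ijkl}\partial_{ijkl}w\in W^{n-3,q}$. Solve for $\partial_2^4w$ and differentiate. This controls the remaining derivatives of order $n+1$, by induction on the number of normal derivatives.

Thus $w\in W^{n+1,q}$, and so $w$ is smooth up to the boundary. Finally, $\Phi\circ f$ is a conformal $C^1$ parametrization of a smooth bordered surface, and is therefore smooth. ∎

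### 4.3 The Euler–Lagrange equations

For a variation preserving (1.1) with normal speed $\varphi$, [AK, §1] gives
$$\delta\mathcal W=\tfrac12\int(\Delta H+|h^\circ|^2H)\varphi+\tfrac12\int_{\partial\Sigma}\big(\partial_\eta H+h^S(\nu,\nu)H\big)\varphi,\qquad \delta\mathcal A=-\int H\varphi .$$
The graph variations above realize arbitrary local boundary values of $\varphi$. If $H\not\equiv0$, the Lagrange multiplier rule therefore gives (1.3) for constrained minimizers. If $H\equiv0$, then (1.3) holds with $\alpha=0$.

The boundary curve moves in $S$ with normal velocity $\varphi\nu$, and its geodesic curvature in $S$ is $h(\tau,\tau)$. Integration by parts and the Codazzi equation give
$$\begin{aligned}\delta\int_{\partial\Sigma}h^S(\tau,\tau)
&=\int_{\partial\Sigma}\Big(\varphi\,\nabla_\nu h^S(\tau,\tau)+2\,\partial_\tau\varphi\,h^S(\nu,\tau)-\varphi\,h(\tau,\tau)h^S(\tau,\tau)\Big)\\
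&=-\int_{\partial\Sigma}\varphi\,\Big(\partial_\tau\big(h^S(\nu,\tau)\big)+h(\tau,\tau)h^S(\nu,\nu)\Big).\end{aligned}$$
With (1.2), this gives (1.4) for minimizers of $\mathcal E$.

## 5. Proof of Theorem 1

Call a compact smooth domain in a plane a *slice* if it belongs to $\mathcal O$. The next argument is that of Kuwert and Müller [KM], adapted to surfaces that may leave $\Omega$.

**Lemma 9.** *If there is no slice, then $\mathcal A$ and $\mathcal L$ are bounded on $\{f\in\mathcal O:\mathcal E\le4\pi\}$.*

*Proof.* We have $\mathcal W\le\mathcal E/2\le2\pi$. By (2.6) and (2.9), it suffices to bound $\mathcal L$.

Suppose $\mathcal L_k\to\infty$. Push forward $\mathcal L_k^{-1}d\mu_k$ and $\mathcal L_k^{-1}ds_k$ by $(f_k,\nu_k)$. By (2.6), these measures subconverge on $\mathbb R^3\times\mathbb S^2$ to a finite measure $V$ and a probability measure $\sigma$. The latter is supported on $\{x\in S,\ \nu\perp N(x)\}$.

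For $\phi\in C_c^1(\mathbb R^3\times\mathbb S^2)$, apply the divergence theorem to $\phi(f_k,\nu_k)e_i$ and divide by $\mathcal L_k$. The curvature terms are $O(\mathcal L_k^{-1/2})$, by (2.6) and Cauchy–Schwarz. In the limit,
$$\int(I-\nu\otimes\nu)\nabla_x\phi\,dV=-\int\phi N\,d\sigma .$$

Functions of $(\nu,\langle x,\nu\rangle)$ are annihilated by $(I-\nu\otimes\nu)\nabla_x$. We may therefore disintegrate this identity over oriented affine planes, using a countable dense set of test functions. We obtain a plane $\Pi$ and finite measures $V_\Pi$ and $\sigma_\Pi\ne0$ on it with
$$DV_\Pi=N\sigma_\Pi$$
as distributions on $\Pi$. At every point of $\Gamma=\operatorname{spt}\sigma_\Pi$, the plane meets $S$ orthogonally.

Thus $V_\Pi$ has an integrable $BV$ density $v\ge0$, which is locally constant off $\Gamma$. Near a point of $\Gamma$, the set $S\cap\Pi$ is a smooth arc. The density is constant on each side of this arc and strictly larger on the side into which $N$ points. So the whole arc lies in $\Gamma$.

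It follows that $\Gamma$ is a finite union of disjoint smooth closed curves. A component of $\Pi\setminus\Gamma$ on which $v$ is largest is bounded and has inner conormal $N$. Its closure is a slice, a contradiction. ∎

*Proof of Theorem 1.* A slice has $\mathcal E=0$, so it minimizes in $\mathcal O$. Under the additional hypothesis of the theorem, every slice is a disk and also minimizes in $\mathcal M$. That hypothesis holds for convex $\Omega$, since a transverse plane section of $S$ is a single curve.

Now suppose there is no slice, and take a minimizing sequence in $\mathcal O$ or in $\mathcal M$. By (2.10), we may assume $\mathcal E(f_k)\le4\pi-2\delta$. Then
$$\mathcal W(f_k)\le2\pi-\delta,\qquad \int K_k^-\le2\pi-\delta .$$
Lemma 9 bounds the areas, and (2.9) gives $\mathcal L(f_k)\ge\delta\rho$.

Proposition 6(b) gives an unbranched limit of the same topological type as a subsequence. By Lemma 7 and Theorem 8, it is a smooth immersion satisfying (1.1). It minimizes by lower semicontinuity, and it solves (1.4) by §4.3. ∎

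## 6. Proofs of Theorems 2 and 3

The following lemma adapts the reflected point in Volkmann's inequality for the ball [V] to general domains.

**Lemma 10.** *Let $f\in\mathcal B$ satisfy $\mathcal W+\mathcal L/\rho<4\pi$. Then $f(D)\subset\Omega$. If also $\Omega$ is convex or $\mathcal W+3\mathcal L/\rho<8\pi$, then $f$ is injective and unbranched.*

*Proof.* Scale so that $\rho=1$. For $y\notin\Omega$, (2.7) gives $\theta(y)<1$. Hence $f(D)\subset\Omega$, and $f$ is injective and unbranched on the boundary. It remains to prove $\theta(y)<2$ for $y\in\Omega$.

We have $\kappa_y\le2/d(y)$. This suffices when $d(y)\ge1$. Under the hypothesis $\mathcal W+3\mathcal L<8\pi$, it suffices when $d(y)\ge\frac23$.

In the remaining cases, let $e=P(y)$ and put the origin at $e+N(e)$. Then $|e|=1$ and $y=te$ with $0<t<1$. The point $y^*=e/t$ is not in $\Omega$. This follows from convexity, or from $t>\frac13$ and the outer tangent ball at $e$.

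For $x\in S$ put $c=x+N(x)$ and
$$n_0=|y-c|^2-1,\qquad n_1=t^2(|y^*-c|^2-1).$$
The balls $B_1(0)$ and $B_1(c)$ lie in $\Omega$. Thus $|x|\ge1$, $2\langle e,c\rangle\le|c|^2$ and $n_1\ge0$. Consequently
$$n_0+n_1=(1+t^2)|c|^2-4t\langle e,c\rangle\ge0,$$
$$|y-x|^2-t^2|y^*-x|^2=(1-t^2)(|x|^2-1)\ge0 .$$
It follows that
$$\kappa_y(x)+\kappa_{y^*}(x)=2-\frac{n_0}{|y-x|^2}-\frac{n_1}{t^2|y^*-x|^2}\le2 .$$
Adding (2.7) at $y$ and at $y^*$ gives $4\pi\theta(y)\le2\mathcal W+2\mathcal L<8\pi$. ∎

*Proof of Theorem 2.* By (2.10), the infimum is less than $2\pi$. So (2.9) bounds $\mathcal L$ from below along a minimizing sequence, and Proposition 6(a) applies.

By Lemma 7 and Theorem 8, the limit is a smooth immersion away from its branch points. It belongs to $\mathcal B$, and by lower semicontinuity it has area at most $a$ and minimizes $\mathcal W$. It solves (1.3) by §4.3.

If $H\not\equiv0$, there is an interior variation that decreases area. Since $\delta\mathcal W=-\frac\alpha2\delta\mathcal A$, minimality gives $\alpha\ge0$. If the area is less than $a$, the opposite variation is also allowed, so $\alpha=0$.

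Finally, if $a\le\pi\rho^2/4$, then (2.5) gives
$$\mathcal L/\rho\le\big(\tfrac12+\sqrt2\big)\pi<2\pi .$$
Both inequalities in Lemma 10 hold. So the minimizer is injective and unbranched, hence a smooth embedding, and its interior lies in $\Omega$. ∎

*Proof of Theorem 3.* By (2.5), a minimizing sequence eventually satisfies $\mathcal W+\mathcal L/\rho\le4\pi-\delta$ for some $\delta>0$. Since $K^+\le H^2/4$, (1.2) gives
$$\int K^-=\int K^+-2\pi+\int_{\partial\Sigma}h^S(\tau,\tau)\le2\pi-\delta .$$
By (2.6) and (2.9), $a\le C_\delta\mathcal L^2$, so $\mathcal L$ is bounded below.

Proposition 6(b) gives an unbranched limit of area exactly $a$. By Lemma 7 and Theorem 8 it belongs to $\mathcal M$, and so it attains $\beta$. The remaining properties follow from §4.3 and Lemma 10.

For small $a$, (2.10) gives $\beta<2\pi$ and $\ell=O(\sqrt a)$, so both inequalities in the theorem hold.

In the unit ball, the orthogonal spherical cap with boundary radius $s\in(0,1]$ has
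$$\mathcal W=2\pi(1-s),\qquad \mathcal A=\frac{2\pi s^2}{1+s}.$$
For $s=1$ it is the equatorial disk. These areas fill $(0,\pi]$, and comparison with the cap gives
$$\beta+\ell\le2\pi\,\frac{1+s^2+2s\sqrt{1-s^2}}{1+s}<4\pi .$$
Since the ball is convex, the minimizers are embedded. ∎
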